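\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tors}{tors}

\title[Equivariant cohomology for all dihedral groups]{The $RO(G)$-graded coefficients of equivariant cohomology for all dihedral groups}
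\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $RO(G)$-graded coefficient groups of ordinary equivariant cohomology with constant integer coefficients, in every degree, for every finite dihedral group $G$. Kriz and Lu treated the groups of order $2p$. The main new case is that of the dihedral $2$-groups. We then extend the calculation to all finite groups whose Sylow subgroups are cyclic or dihedral.
\end{abstract}

\maketitle

\section{Introduction}

The $RO(G)$-graded ordinary cohomology of a point \cite{lmm} is known for few groups. Stong found it for groups of prime order (see \cite{lewis}). For cyclic groups and constant coefficients $\underline{\Z}$, a long development \cite{zeng,bg,amr,bd,dh} has recently led to a complete answer by Zhang \cite{zhang}. For the Klein four-group, see \cite{hk,dv,gk}. The first non-abelian case was settled by Kriz and Lu \cite{kl}, who treated the dihedral group of order $2p$, $p$ an odd prime. Liu \cite{liu} and Yan \cite{yan} found its multiplicative structure. There are also calculations for $Q_8$ \cite{lu}, for groups of order $pq$ \cite{ang} and for $A_5$ \cite{liu}. For dihedral $2$-groups, periodicity and duality theorems are available \cite{kklsx,hmz}, but we know of no calculation in all degrees, even for the group of order $8$.

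In this paper we calculate the coefficient groups of $H\underline{\Z}$ for the dihedral group of order $2n$, with no restriction on $n$ or on the degree. In Section \ref{ssylow} we deduce the answer for all groups with cyclic or dihedral Sylow subgroups, among them the finite subgroups of $SO(3)$ and the groups $PSL_2(p)$. The results are additive: we do not treat products or Burnside ring coefficients.

Our tool is an explicit chain model for virtual representation spheres. It expresses the chains for a dihedral group through a tower of complexes for the Klein four-group, which we split into a short list of pieces.

\medskip
Let
$$G=D_{2n}=\langle \zeta,\tau\mid \zeta^n=\tau^2=(\zeta\tau)^2=1\rangle,\qquad N=\langle\zeta\rangle .$$
Let $\alpha$ be the sign representation of $G/N$. Let $\gamma_j$ be $\mathbb{C}$, with $\zeta$ rotating by $2\pi j/n$ and $\tau$ acting by conjugation. For even $n$, the real and imaginary axes give $\gamma_{n/2}=\beta+\beta'$. These representations and the trivial one span $RO(G)$. For any finite group $G$ and $W\in RO(G)$, put
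$$H_t^G(W)=\widetilde H^G_t(S^W;\underline{\Z})=H_G^{W-t}(\mathrm{pt};\underline{\Z}),\qquad
P^G_W(x)=\sum_t \dim \widetilde H_t^G(S^W;\underline{\F})\,x^t .$$
The group $H^G_t(W)$ has rank one if $t=\dim W$ and $W$ is orientable (that is, $\det W=1$), and it is finite otherwise. We write $[j]$ for the shift up by $j$, and $d_+=\max(d,0)$.

We first recall the cellular calculation for the group of order $2$.

\begin{proposition}[Stong, see \cite{lewis,huk}]\label{pstong}
$H_*^{\Z/2}(r\alpha)$ is the homology of the complex
$$B_r=\begin{cases}\Z\xleftarrow{2}\Z\xleftarrow{0}\Z\xleftarrow{2}\cdots&\text{in degrees $0,1,\dots,r$, if $r\ge0$,}\\
\Z\xrightarrow{1}\Z\xrightarrow{0}\Z\xrightarrow{2}\Z\xrightarrow{0}\cdots&\text{in degrees $0,-1,\dots,r$, if $r<0$.}\end{cases}$$
The Euler class $B_r\to B_{r+1}$ is the inclusion or the projection. The mod $2$ Poincar\'e series $f_r$ of $B_r$ is $1+x+\dots+x^r$ for $r\ge 0$, is $0$ for $r=-1$, and is $x^r+\dots+x^{-2}$ for $r\le-2$. The ring $\colim_r H_*(B_r/2)$ is polynomial on a class of degree $1$.
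\end{proposition}

For $\ell\ge0$, write $f_{b+\ell}f_{c+\ell}-f_\ell f_{\ell-1}=D^+-D^-$, where $D^\pm$ have nonnegative coefficients and no monomial in common. Put
\begin{equation}\label{ekappa}
\kappa_{\ell,b,c}=x^{-\ell}\cdot\begin{cases}D^++x^{-1}D^-&\text{if $b+\ell\ge0$ and $c+\ell\ge0$,}\\
f_{b+\ell}f_{c+\ell}+x^{-1}f_\ell f_{\ell-1}&\text{otherwise.}\end{cases}
\end{equation}
For $\ell<0$ put $\kappa_{\ell,b,c}(x)=x^{-3}\kappa_{-1-\ell,-1-b,-1-c}(x^{-1})$. These will turn out to be the Poincar\'e series for the Klein four-group, first found by Holler and Kriz \cite{hk}.

Next, for a prime $p$ and integers $d_i$ and $\nu_i\ge0$, let $A_p(d_1,\dots,d_r;\nu_1,\dots,\nu_r)$ be the abelian group with generators $e_1,\dots,e_r$ and relations
$$p^{\nu_i}e_i=0,\qquad p^{(-d_i)_+}e_i=p^{(d_i)_+}e_{i+1}\ \ (i<r),\qquad e_r=0\ \text{ if } d_r\ge0 .$$
Its cyclic summands are as follows.

\begin{lemma}\label{lelder}
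Replace $\nu_r$ by $0$ if $d_r\ge0$. Let $h_i=-(d_1+\dots+d_{i-1})$, and let $h_{ij}$ be the maximum of $h$ on the closed interval between $i$ and $j$. Write $j\prec i$ if $(h_j,j)<(h_i,i)$ lexicographically. Then
$$A_p(d;\nu)\cong\bigoplus_{i=1}^r\Z/p^{\rho_i-h_i},\qquad
\rho_i=\min\Bigl(\min_{j\prec i}h_{ij},\ \min_{j}\max(h_{ij},h_j+\nu_j)\Bigr).$$
\end{lemma}

These groups describe the cyclic case in orientable degrees. That case is known \cite{amr,zhang}. We record it in the form that our proof gives.

\begin{proposition}\label{pcyc}
Let $N$ be cyclic and $W\in RO(N)$ orientable. Let $p^k$ exactly divide $|N|$, and let $S_i\le N$ have order $p^{k-i}$. If $\dim W-t$ is odd, then
$$H_t^N(W)_{(p)}\cong A_p(d_0,\dots,d_k;0,1,\dots,k),\qquad 2d_i=\dim W^{S_i}-t-1 .$$
If $\dim W-t$ is even, the torsion of $H^N_t(W)$ is isomorphic to $H^N_{-t-3}(-W-\gamma_1)$, which is a group of the first kind.
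\end{proposition}

We return to $G=D_{2n}$. Inflation along $D_{8n}\to D_{2n}$ does not change the groups $H_t^G(W)$, trivial summands of $W$ only shift $t$, and an automorphism of $G$ interchanges $\beta$ and $\beta'$. So we lose nothing by assuming
$$4\mid n,\qquad W=\ell\alpha+b\beta+c\beta'+\sum_j n_j\gamma_j,\qquad b\ge c ,$$
with integer multiplicities of arbitrary sign.

Let $2^k$ exactly divide $n$. Let $m_i$ be the sum of those $n_j$ for which $n/\gcd(n,j)$ has $2$-adic valuation $i$, and put
$$s_i=m_0+\dots+m_i,\qquad \sigma=(s_1,\dots,s_{k-1},s_k+\tfrac12),\qquad \delta=\lfloor (b-c)/2\rfloor .$$
For $w\in\Z$, delete from $\sigma$ the terms equal to $w$. Let $\mathrm{up}(w)$ count the steps of the remaining sequence from below $w$ to above $w$, and $\mathrm{down}(w)$ the steps from above to below. Let $\eta=0$ if the first term of $\sigma$ different from $s_1$ exceeds $s_1$, and $\eta=1$ otherwise. Our main result is the following.

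\begin{theorem}\label{tmain}
\textup{(i)} We have
\begin{multline*}
P^G_W=x^{m_0}\kappa_{\ell+m_0,\,b+m_1-\eta,\,c+m_1-\eta}\\
+\sum_{w\in\Z}\bigl(\mathrm{up}(w)+x^{-1}\mathrm{down}(w)\bigr)\,x^w\bigl(x^bf_{c+\ell+w}+x^cf_{b+\ell+w-1}\bigr).
\end{multline*}

\textup{(ii)} Write $t+\ell+2\delta=4q-r$ with $0\le r\le3$. If $b-c$ is even, then
$$2H_t^G(W)\cong\begin{cases}2H_t^{\langle\zeta^2\rangle}(W)&\text{if $r\le1$ and $0\le q<\delta$,}\\
2H_t^{\langle\zeta\rangle}(W)&\text{if $r\le1$, and $q<0$ or $q\ge\delta$,}\\ 0&\text{if $r\ge2$.}\end{cases}$$

\textup{(iii)} If $b-c$ is odd, then $2H_t^G(W)=0$ unless $r\le1$ and $0\le q<\delta$. In that case
$$2H_t^G(W)\cong 2A_2(d_2,\dots,d_k;\,1+\sgn d_1,2,\dots,2),$$
where, with $v=2q+1-b-\ell$,
$$(d_1,\dots,d_k)=\begin{cases}(s_1-v,\dots,s_k-v)&\text{if $r=1$,}\\ (v-s_1,\dots,v-s_{k-1},\,v-s_k-1)&\text{if $r=0$.}\end{cases}$$
\end{theorem}

Here $2H$ is the subgroup of multiples of $2$, and $\sgn0=0$. The theorem determines every $H_t^G(W)$. Parts (ii) and (iii), with Lemma \ref{lelder} and Proposition \ref{pcyc}, give all indecomposable summands other than $\Z/2$. By universal coefficients, the total number of summands $\Z/2^j$, $j\ge1$, is the coefficient of $x^t$ in $(P^G_W-x^{\dim W})/(1+x)$ for orientable $W$, and in $P^G_W/(1+x)$ otherwise.

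We construct the model in Section \ref{smodel}, split the Klein tower in Section \ref{sklein}, and prove Theorem \ref{tmain} in Section \ref{sproof}.

\section{Equivariant chain complexes and periodicity}\label{smodel}

For a representation $V$, let $C(V)$ be the reduced cellular chain complex of $S^V$, a bounded complex of permutation modules. Put $C(V-V')=C(V)\otimes C(V')^*$. We use the standard facts (see for example \cite{zeng}) that $H_*^H(W)=H_*(C(W)^H)$ for $H\le G$, and that $C(W+W')$ is equivariantly chain homotopy equivalent to $C(W)\otimes C(W')$. In particular, an $H$-equivariant self-map of $C(W)$ is homotopic to multiplication by its degree.

An \emph{equivalence} of complexes of permutation modules is a map that is a quasi-isomorphism on the fixed points of every subgroup. We write $\fib=\cone[-1]$. The next lemma is the chain form of the Anderson duality of \cite{kklsx}; see also \cite[Section 4]{hmz}.

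\begin{lemma}\label{ldual}
Let $G\subset SO(3)$ be finite, with standard representation $\vartheta$. For bounded complexes $Y$ of finitely generated permutation modules, there is a natural quasi-isomorphism $(Y^*\otimes C(-\vartheta))^G[3]\to\Hom(Y^G,\Z)$. Hence
$$\tors H_t^G(W)\cong\tors H^G_{-t-4}(-W-\vartheta),\qquad P^G_W(x)=x^{-3}P^G_{-W-\vartheta}(x^{-1}).$$
\end{lemma}

\begin{proof}
For $H\le G$ we have $S^\vartheta/H\cong S^3$, so evaluation on the fundamental cycle is a quasi-isomorphism $C(-\vartheta)^H[3]\to|H|\Z$. Filtering $Y$ by degree, we see that $(Y^*\otimes C(-\vartheta))^G[3]$ maps quasi-isomorphically onto the image of the norm on $Y^*$. That image is naturally $(Y^*)_G=\Hom(Y^G,\Z)$.
\end{proof}

For $D_{2n}$ we have $\vartheta=\gamma_1+\alpha$. In the rest of this section $n$ is arbitrary, $p^k$ exactly divides $n$, and \emph{everything is localized at $p$}. Put $\lambda_i=\gamma_{n/p^i}$ for $0\le i\le k$, so that $\lambda_0=1+\alpha$. The following periodicity is a local version of statements in \cite{kl,kklsx}.

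\begin{proposition}\label{pper}
If $n/\gcd(n,j)$ has $p$-adic valuation $i$, then $C(\gamma_j)$ and $C(\lambda_i)$ are $G$-chain homotopy equivalent.
\end{proposition}

\begin{proof}
For a suitable $r>0$ prime to $p$, the map $z\mapsto z^r$ is a $G$-map $S(\gamma_j)\to S(\lambda_i)$. The fixed sets of a $p$-subgroup are both empty, both circles, or (for $p=2$) both pairs of antipodal points. In each case the map is a $p$-local homology equivalence on them. Cellular chains form a bounded complex of projective coefficient systems, so we get a chain homotopy equivalence over a Sylow $p$-subgroup. Averaging a contraction of its cone over the cosets gives a $G$-equivariant contraction.
\end{proof}

Let $E_i$ be the cellular chain complex of the circle $S(\lambda_i)$, with the $2p^i$-th roots of unity as vertices. Let $\epsilon\colon E_i\to\Z$ be the augmentation, so that $C(\lambda_i)=\cone(\epsilon)$. The covering $z\mapsto z^p$ gives a projection $\pi\colon E_{i+1}\to E_i$ and a transfer $\tr\colon E_i\to E_{i+1}$. We have $E_0=\Z\oplus C(\alpha)$, where $\Z$ is spanned by the vertex $1$ and $C(\alpha)=\ker\epsilon$. Iterated transfer defines $\mu\colon C(\alpha)\to E_i$. The following hold strictly:
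\begin{equation}\label{erel}
\epsilon\mu=0,\quad \epsilon\pi=\epsilon,\quad \pi\mu=p\mu,\quad \tr\mu=\mu,\quad \epsilon\tr=p\epsilon,\quad\pi\tr=p .
\end{equation}

Fix chain homotopy equivalences $C(w\alpha)\to C(\alpha)\otimes C((w-1)\alpha)$ for all $w\in\Z$. Given indices $(i_w)_{w\in\Z}$, the associated \emph{string} is the total complex of
$$\cdots\longrightarrow E_{i_{w+1}}\otimes C(w\alpha)\xrightarrow{\ \mu\epsilon\ }E_{i_w}\otimes C((w-1)\alpha)\longrightarrow\cdots,$$
with $E_{i_w}\otimes C((w-1)\alpha)$ in position $w$, that is, shifted by $[w]$. It is finitely generated in each degree. Strings are modeled on the filtration of $S(m\gamma_1)$ in \cite{kl}. A string $\Lambda$ has a subcomplex $\Lambda^{\le s}$ formed by the positions $w\le s$, with quotient $\Lambda^{>s}$.

Call $Y$ \emph{$i$-acyclic} if $Y^H$ is acyclic for every $H$ that fixes a point of $S(\lambda_i)$. Then $Y$ is also $j$-acyclic for $j>i$, and $E_i\otimes Y$ and $E_i^*\otimes Y$ are equivalent to $0$. The property is preserved by tensoring with any $C(W)$.

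\begin{lemma}\label{lacyc}
If all $i_w\le i$, then the string $\Lambda$ and the cone of $\epsilon\colon\Lambda^{>s}[-1]\to C(s+s\alpha)$ are $i$-acyclic.
\end{lemma}

\begin{proof}
The map $\mu$ gives a map $u\colon C(1+\alpha)\to C(\lambda_j)$ of degree $\pm1$. If $H$ fixes a point of $S(\lambda_j)$, then $\lambda_j|_H\cong1+\alpha$, so $u$ is an $H$-equivalence. Thus $C(\alpha)\to E_j\to\Z$ has $j$-acyclic total complex. Splicing these, we find that
$$C(s'\alpha)\to E_{i_{s'}}\otimes C((s'-1)\alpha)\to\cdots\to E_{i_{s+1}}\otimes C(s\alpha)\to C(s\alpha)$$
has $i$-acyclic total complex. In any finite range of degrees it agrees with the cone in the statement for $s'\gg0$, and with $\Lambda$ if also $s\ll0$.
\end{proof}

Let $V=\sum_{i=1}^km_i\lambda_i$, $s_0=0$ and $s_i=m_1+\dots+m_i$. Let $\Lambda_i$ be the string with all indices equal to $i$. For $i<k$, let $\Gamma_i$ be the string with index $i$ in positions $w\le s_i$ and index $i+1$ in positions $w>s_i$. Put $\Gamma_k=\Lambda_k^{\le s_k}$. By \eqref{erel}, the following define chain maps:
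$$\begin{array}{c|cc}&w\le s_i&w>s_i\\ \hline
\varphi_i\colon\Gamma_i\to\Lambda_i\quad(1\le i\le k)&1&p^{w-s_i-1}\pi\\
\varphi'_i\colon\Gamma_i\to\Lambda_{i+1}\quad(0\le i<k)&p^{s_i-w}\tr&1\end{array}$$

\begin{proposition}\label{pmodel}
$C(V)$ is equivalent to
$$X=\fib\Bigl(\bigoplus_{i=0}^k\Gamma_i\xrightarrow{\ \varphi-\varphi'\ }\bigoplus_{i=1}^k\Lambda_i\Bigr).$$
\end{proposition}

For cyclic $p$-groups, zigzags of this shape arise from Tate constructions in \cite{amr} and in the ``Tate compression'' of \cite{zhang}. We need the strict dihedral version.

\begin{proof}
By Lemma \ref{lacyc}, $\Lambda_0^{\le0}\simeq\Lambda_0^{>0}[-1]\simeq\Z$, which settles $k=0$. For $1\le i\le k$ put
$$Y_i=\fib\Bigl(\bigoplus_{0\le j<i}\Gamma_j\to\bigoplus_{1\le j<i}\Lambda_j\Bigr).$$
This complex is $i$-acyclic, and it maps to $\Lambda_i$ by $\varphi'_{i-1}$. Put
$$X_i(s)=\fib(Y_i\oplus\Lambda_i^{\le s}\to\Lambda_i)\simeq\fib(Y_i\to\Lambda_i^{>s}).$$
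The map $Y_{i+1}\to\Lambda_{i+1}^{>s_i}$ is degreewise split surjective. Its kernel is $X_i(s_i)$, or $\Lambda_0^{\le0}$ if $i=0$. Hence $X_1(0)\simeq\Z$ and $X_{i+1}(s_i)\simeq X_i(s_i)$, while $X=X_k(s_k)$. It suffices to prove that
\begin{equation}\label{estep}
X_i(s+1)\simeq C(\lambda_i)\otimes X_i(s).
\end{equation}
We will also see that the inclusion of $X_i(s)$ corresponds to the Euler class.

Put $T=C(s+s\alpha)$ and $Z=\Lambda_i^{>s}[-1]$. Both maps $X_i(s)\leftarrow Z\xrightarrow{\epsilon}T$ have $i$-acyclic cones. So they become equivalences after tensoring with $E_i$, and they induce bijections on homotopy classes of maps from $E_i\otimes T$. Thus $E_i\otimes X_i(s)\simeq E_i\otimes T$. Under this equivalence, $\epsilon\otimes1\colon E_i\otimes X_i(s)\to X_i(s)$ becomes the unique lift of $\epsilon\otimes1\colon E_i\otimes T\to T$ to $Z$, followed by $Z\to X_i(s)$. The inclusion of the lowest position of $Z$ is such a lift, and its quotient is $\Lambda_i^{>s+1}[-1]$. Taking cones gives \eqref{estep}, compatibly with the maps from $X_i(s)$.
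\end{proof}

For $d=(d_0,\dots,d_k)$, let $\cK(d)$ be the following complex of direct sums of cyclic modules. In degree $-1$ it has generators $e_i$ of order $p^i$, $1\le i\le k$. In degree $0$ it has generators $g_0,\dots,g_k$. The order of $g_i$ is $p^i$ if $d_i>0$, and is $p^{i+1}$ if $d_i\le0$ and $i<k$. The generator $g_k$ has infinite order if $d_k=0$ and is absent if $d_k<0$. The differential is
$$g_i\longmapsto p^{(-d_i)_+}e_i-p^{(d_i)_+}e_{i+1}\qquad(e_0=e_{k+1}=0).$$

\begin{proposition}\label{psplit}
There is an equivalence of complexes over $G/N$
$$C(V)^N\simeq\bigoplus_{w\in\Z}C(w+w\alpha)\otimes^{L}\cK(s_0-w,\dots,s_k-w).$$
\end{proposition}

\begin{proof}
Transfer identifies $E_i^N$ with $E_0=\Z\oplus C(\alpha)$. Then $\pi$ becomes $p$ and $\tr$ becomes $1$. The map $\mu\epsilon$ out of position $w+1$ kills $C(\alpha)\otimes C(w\alpha)$. It sends $\Z\otimes C(w\alpha)$ to the summand $C(\alpha)\otimes C((w-1)\alpha)$ of position $w$ by $p^{i_{w+1}}$ times the chosen equivalence. Since $\varphi$ and $\varphi'$ are scalars in each position, these pairs of summands, for fixed $w$, form a direct summand of $X^N$. In it $\Gamma_i$ contributes $g_i$ and $\Lambda_i$ contributes $e_i$, with the stated orders and differential.
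\end{proof}

In particular $H_*^G(\ell\alpha+V)$ is the homology of $\bigoplus_wB_{\ell+w}[w]\otimes\cK(s_0-w,\dots,s_k-w)$. Applied at each prime, this already covers all degrees when $n$ is odd, and for $n$ prime it recovers the main theorem of \cite{kl}.

\begin{proof}[Proof of Proposition \ref{pcyc}]
Up to trivial summands, $W$ is a combination of restrictions of the $\gamma_j$. Forgetting the action of $G/N$ in Propositions \ref{pper} and \ref{psplit}, we get, for $\dim W-t$ even,
\begin{equation}\label{ecyc}
H^N_t(W)=H_0\cK(d),\quad H^N_{t-1}(W)=H_{-1}\cK(d),\qquad 2d_i=\dim W^{S_i}-t .
\end{equation}
Now $H_{-1}\cK(d)=A_p(d;0,1,\dots,k)$. The last assertion is Lemma \ref{ldual} with $\vartheta=\gamma_1+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lelder}]
This is the ``elder rule'' of persistent homology \cite{eh}. Form a graph on $\{*,1,\dots,r\}$ with edges $\{i,i+1\}$ of level $\max(h_i,h_{i+1})$ and $\{i,*\}$ of level $h_i+\nu_i$. Declare $*\prec i$ for all $i$. Put $[i]_\rho=p^{\rho-h_i}e_i$ for $\rho\ge h_i$, and $[*]_\rho=0$. The relations say that $[i]_\rho=[j]_\rho$ whenever $i$ and $j$ are joined by edges of level at most $\rho$. The number $\rho_i$ is the least level at which $i$ is joined to some $i'\prec i$. The relations $[i]_{\rho_i}=[i']_{\rho_i}$ imply all the others, since at each level they lead from any vertex to the least vertex of its component. They are diagonal in the basis $e_i-[i']_{h_i}$.
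\end{proof}

\section{The Klein four-group}\label{sklein}

In this section $p=2$, so $\lambda_1=\beta+\beta'$, and $M=\Z/2$. A \emph{tower} $\cT$ is a sequence of complexes $\cT_j$, $j\in\Z$, with chain maps $a\colon\cT_j\to\cT_{j+1}$. We invert termwise quasi-isomorphisms, and tensor products are termwise and derived. Let $F_wA$ be the tower equal to $A$ for $j\ge w$ and to $0$ for $j<w$. Maps from $\cT$ to the constant tower $F_{-\infty}A$ correspond to maps $\colim\cT\to A$.

Every tower is the cone of a map $\bigoplus_wF_{w+1}\cT_w\to\bigoplus_wF_w\cT_w$, so a homotopy commutative ladder lifts to a map of towers. Hence \emph{a tower is determined by its sequence of objects and maps in the derived category.}

Call a tower \emph{elementary} if it is equivalent to a tower of complexes of $\F$-vector spaces. Define
$$\cA_w^+=\cone(F_{w+1}\Z\xrightarrow{2}F_w\Z),\quad \cA_w^-=\fib(\cA_w^+\to F_{-\infty}M),\quad \cE^r_w=\cA_w^+\otimes\cA^-_{w+r}.$$
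At stages $j<w$, $j=w$ and $j>w$, the tower $\cA^+_w$ is $0,\Z,M$ and the tower $\cA_w^-$ is $M[-1],\Z,0$. Thus $\cE_w^r=0$ for $r<0$. The duality $\cT\mapsto(R\Hom(\cT_{-j},\Z))_j$ interchanges $\cA^+_w$ and $\cA^-_{-w}$ and preserves elementary towers. From $M\otimes M\simeq M\oplus M[1]$ we obtain
\begin{equation}\label{eprod}
\cA^+_w\otimes\cA^+_{w'}\simeq\begin{cases}F_{w'}M\oplus F_{w'+1}M[1]&\text{if $w<w'$,}\\ \cA_w^+\oplus F_{w+1}M[1]&\text{if $w=w'$.}\end{cases}
\end{equation}
Dually, $\cA^-_w\otimes\cA^-_{w'}$ is elementary, apart from a summand $\cA^-_w$ when $w=w'$.

Fix $\ell$ and $b\ge c$. From now on $\cT$ is the tower
$$\cT_j=C(\ell\alpha+(b+j)\beta+(c+j)\beta')^G,$$
with the Euler class of $\lambda_1$ as structure map. Here $G$ acts through the Klein four-group.

\begin{proposition}\label{pklein}
\textup{(a)} The mod $2$ Poincar\'e series of $\cT_0$ is $\kappa_{\ell,b,c}$. That of $\cone(\cT_{w-1}\to\cT_w)$ is $x^w(x^bf_{c+\ell+w}+x^cf_{b+\ell+w-1})$.

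\textup{(b)} The tower $\cT$ is a direct sum of an elementary tower, shifts of towers $\cE_w^r$ with $r\ge2$, and towers $\mathcal{S}_q[4q-2\delta-\ell]$ for $q\in\Z$. Here, with $w=2q-b-\ell$,
$$\mathcal{S}_q=\begin{cases}\cE_w^0&\text{if $0\le q<\delta$ and $b-c$ is even,}\\
\cE_w^1&\text{if $0\le q<\delta$ and $b-c$ is odd,}\\
\cA_w^+&\text{for other $q$, if $b-c$ is even and $2w+b+c\ge0$,}\\
\cA_w^-&\text{for other $q$, if $b-c$ is even and $2w+b+c<0$,}\\
0&\text{for other $q$, if $b-c$ is odd.}\end{cases}$$
\end{proposition}

\begin{proof}
By Lemma \ref{ldual} for the four-group, $\cT[3]$ is dual to the tower with parameters $(-1-\ell,-1-c,-1-b)$. The list in (b) is compatible with this duality under $q\mapsto\delta-1-q$, which replaces $w$ by $-w$ if $b-c$ is even and by $-w-1$ if it is odd. Direct sums dualize because only finitely many summands are nonzero at each stage. So, except for the formula for the cone, we may assume $\ell\ge0$.

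\medskip\noindent\emph{Step 1: removing $\alpha$.}
The cone of $u^\ell\colon C(\ell+\ell\alpha)\to C(\ell\lambda_1)$ is $1$-acyclic, so the Euler class of $\lambda_1$ acts invertibly on it. The four-group is a product whose two factors have sign representations $\beta$ and $\beta'$. We therefore have a triangle
\begin{equation}\label{etri}
\cT[\ell]\longrightarrow\cB\longrightarrow F_{-\infty}Q,\qquad \cB_j=B_{b+\ell+j}\otimes B_{c+\ell+j},
\end{equation}
for some complex $Q$, which we now identify.

By Proposition \ref{pstong}, the mod $2$ homology of $\colim\cB$ is the ring $\overline R=\F[z_1,z_2]$ with $|z_i|=1$. The integral homology $R$ embeds in it, with basis $z_1^{2i}z_2^{2i'}z^e$, where $z=z_1+z_2$ and $e\in\{0,1\}$. So $R=\F[z,z_1^2]$. Let $\mathfrak m=(z,z_1^2)$.

Put $J_\ell=\colim_jH_*^G(\ell+\ell\alpha+j\lambda_1)$, which is the homology of $\colim\cT[\ell]$. We claim that $u^\ell$ maps $J_\ell$ isomorphically onto $\mathfrak m^\ell$. For $\ell=1$ we have $Q\simeq\cone(u)^G\simeq M$ in degree $0$, so the image of $J_1$ contains $\mathfrak m$. By multiplicativity, the image of $J_\ell$ contains $\mathfrak m^\ell$. On the other hand, Proposition \ref{psplit} with $n=2$ gives
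$$C(j\lambda_1)^N\simeq C(j+j\alpha)\oplus\bigoplus_{0\le w<j}C(w+w\alpha)\otimes^LM\qquad(j\ge0).$$
So $J_\ell$ is a graded $\F$-vector space with series $\sum_{w\ge\ell}x^wf_w$. This is also the series of $\mathfrak m^\ell$, which proves the claim. Since $\overline R$ is free over $R$ on $1,z_1$, the same count applies mod $2$. Thus
$$H_*(Q)=R/\mathfrak m^\ell,\qquad H_*(Q/2)=\overline R/\mathfrak m^\ell\overline R ,$$
and the latter has series $(1+x)\sum_{0\le w<\ell}x^wf_w=f_\ell f_{\ell-1}$.

\medskip\noindent\emph{Step 2: proof of \textup{(a)}.}
If $c+\ell<0$, the map $H_*(\cB_0/2)\to\overline R$ is zero. Otherwise it is injective, and in each degree its image is spanned by consecutive monomials in $z_1,z_2$. The ideal $\mathfrak m^\ell\overline R$ is spanned by the $z^jz_1^i$ with $j+\lfloor i/2\rfloor\ge\ell$, so in each degree it consists of the multiples of one power of $z$. Any $o$ consecutive powers of a variable $\xi$ form a basis of $\F[\xi]/(1+\xi)^o$. Hence $H_*(\cB_0/2)\to H_*(Q/2)$ has maximal rank in each degree. In both cases \eqref{etri} gives \eqref{ekappa}.

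For any sign of $\ell$ we have $E_1\otimes C(\ell+\ell\alpha)\simeq E_1\otimes C(\ell\lambda_1)$. So the cone in (a) is the cone of $B_{r-1}\otimes B_{s-1}\to B_r\otimes B_s$, shifted by $-\ell$, where $r=b+\ell+w\ge s=c+\ell+w$. On mod $2$ homology, $B_{r-1}\to B_r$ is injective with cokernel $x^r$ if $r\ge0$, and surjective with kernel $x^{r-1}$ if $r<0$. In each of the three cases for the signs of $r\ge s$, the cone therefore has series $x^rf_s+x^sf_{r-1}$.

\medskip\noindent\emph{Step 3: splitting $\cB$.}
By Proposition \ref{pstong}, the tower $(B_j)_j$ is $\bigoplus_{i\in\Z}\cA^{\pm}_{2i}[2i]$, with sign $+$ exactly for $i\ge0$. Hence
$$\cB\simeq\bigoplus_{i,i'}\cA^\pm_{2i-b-\ell}\otimes\cA^\pm_{2i'-c-\ell}[2i+2i'].$$
The terms with $i<0$ or $i'<0$ have zero colimit. So they map trivially to $F_{-\infty}Q$ and split off $\cT[\ell]$. The terms with $i<0\le i'$ vanish. Those with $i'<0\le i$ are shifts of $\cE^r_{2i-b-\ell}$ with $r=2(i'-i)+b-c$, and $r\in\{0,1\}$ exactly when $(i,i')=(q,q-\delta)$ with $0\le q<\delta$. Those with $i,i'<0$ are elementary, apart from a summand $\cA^-_w$ when $b-c$ is even and $(i,i')=(q,q-\delta)$. In that case $2w+b+c=2(i+i'-\ell)<0$. This accounts for all $\mathcal S_q$ with $q<\delta$.

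By \eqref{eprod}, the remaining terms split into \emph{pieces} $(i,i',e)$, with $i,i'\ge0$ and $e\in\{0,1\}$, of degree $t=2i+2i'+e$. Such a piece is born at stage
$$j=\max(2i-b-\ell,\ 2i'-c-\ell)+e ,$$
and its colimit carries the class $z_1^{2i}z_2^{2i'}z^e$. It equals $F_jM[t]$, unless $e=0$ and the two entries of the maximum agree. In that case it equals $\cA_j^+[t]$, and we call it \emph{special}. The formula for $j$ shows:
\begin{itemize}
\item[($*$)] if a special piece of degree $t$ is born at stage $j$, then no other piece of degree $t$ or $t-1$ is born at a stage $\le j$.
\end{itemize}

\medskip\noindent\emph{Step 4: the map to $Q$.}
Let $t=2r+e$. In degree $t$, the ring $R$ consists of $z^e$ times the forms of degree $r$ in $z_1^2,z_2^2$. The ideal $\mathfrak m^\ell$ corresponds to the forms divisible by $(z_1^2+z_2^2)^{(\ell-r-e)_+}$. Thus
$$o_t:=\dim H_t(Q)=\min(r+1,(\ell-r-e)_+).$$
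Order the $r+1$ pieces of degree $t$ by birth. The birth stage is a convex function of $i$, so we can do this in such a way that each initial segment is an interval in $i$. Call the first $o_t$ pieces \emph{early} and the others \emph{late}. As in Step 2, the classes of the early pieces form a basis of $H_*(Q)$. So the sum $\mathcal X$ of all early pieces has $\colim\mathcal X\simeq Q$.

Consider a late piece of degree $t$, born at stage $j$. We claim that all early pieces of degrees $t$ and $t+1$ are born by stage $j$. For degree $t$ this is clear. Let $n_t$ count the pieces of degree $t$ born by stage $j$. Then $r+1\ge n_t>o_t$, so $o_t=(\ell-r-e)_+$.

If $e=0$, then passing from $(i,i',0)$ to $(i,i',1)$ loses at most the two ends of the interval. So $n_{t+1}\ge(n_t-2)_+\ge(o_t-1)_+\ge o_{t+1}$. If $e=1$, note that whenever $(i,i'+1,1)$ and $(i+1,i',1)$ are born, so is $(i+1,i'+1,0)$. So $n_{t+1}\ge n_t-1\ge o_t\ge o_{t+1}$. This proves the claim.

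By the claim and ($*$), the early pieces of degrees $t$ and $t+1$ are constant from stage $j$ on. A map $M[t]\to M[t']$ vanishes unless $t'\in\{t,t+1\}$. Hence the map from our late piece to $F_{-\infty}Q$ lifts to $\mathcal X$. Subtracting these lifts, we may assume that all late pieces map to zero.

The fiber in \eqref{etri} now contains each late piece unchanged. An early piece is replaced by the fiber of the map to its colimit. That fiber is $\cA^-_j[t]$ if the piece is special, and is elementary otherwise. Special pieces occur for $b-c$ even and $(i,i')=(q,q-\delta)$ with $q\ge\delta$. By ($*$), such a piece is late exactly when $o_t=0$, that is, when $2w+b+c=2(i+i'-\ell)\ge0$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{tmain}}\label{sproof}

The groups are finitely generated, so we may work one prime at a time.

First let $p$ be odd. Then $C(\ell\alpha+b\beta+c\beta')$ is homotopy equivalent to a module of rank one in degree $\ell+b+c$, on which $\zeta$ acts by $(-1)^{b+c}$ and $\tau$ by $(-1)^{\ell+c}$. By Proposition \ref{pper}, we may replace the $\gamma_j$ by representations on which the Sylow $2$-subgroup of $N$ acts trivially. So if $b-c$ is odd, the homology vanishes. If $b-c$ is even, Proposition \ref{psplit} shows that $\tau$ acts by $(-1)^{w+\ell+c}$ on $H^N_t(W)$ for $t=2w+\ell+b+c-r$, $r\in\{0,1\}$. Taking invariants gives (ii) at $p$, because $N$ and $\langle\zeta^2\rangle$ have the same $p$-local homology by \eqref{ecyc}.

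From now on $p=2$. Replace the $\gamma_j$ by the $\lambda_i$, and then $\lambda_0$ by $1+\alpha$ and $\lambda_1$ by $\beta+\beta'$. The formulas of the theorem are compatible with these substitutions, which translate $s_i$, $w$ and $v$ by the same amount. So we may assume
$$W=U+V,\qquad U=\ell\alpha+b\beta+c\beta',\qquad V=\sum_{i=2}^km_i\lambda_i,\qquad s_1=0 .$$

Let $\cP_w$ be the free complex on $g_1,\dots,g_k$ in degree $0$ and $e_2,\dots,e_k$ in degree $-1$, with $g_k$ omitted if $w>s_k$. Its differential is
$$g_i\longmapsto2^{(w-s_i)_+}e_i-2^{(s_i-w)_+}e_{i+1}\qquad(e_1=e_{k+1}=0).$$
Define chain maps $y\colon\cP_{w+1}\to\cP_w$ by
$$ye_i=2^{i-1}e_i,\qquad yg_i=\begin{cases}2^ig_i&\text{if $w\ge s_i$,}\\2^{i-1}g_i&\text{if $w<s_i$.}\end{cases}$$
For a tower $\mathcal Y$ put
$$\langle\cP,\mathcal Y\rangle=\cone\Bigl(\bigoplus_w\cP_{w+1}\otimes\mathcal Y_w\xrightarrow{\ y\otimes1-1\otimes a\ }\bigoplus_w\cP_w\otimes\mathcal Y_w\Bigr).$$
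This construction preserves quasi-isomorphisms, cones and direct sums. For $\mathcal Y=F_wA$ the displayed map is injective with cokernel $\cP_w\otimes A$. If $\mathcal Y$ is elementary, then $2H_*\langle\cP,\mathcal Y\rangle=0$.

\begin{proposition}\label{pred}
$C(W)^G\simeq\langle\cP,\cT\rangle$.
\end{proposition}

\begin{proof}
Put $\Phi Y=(C(U)\otimes Y)^G$, $\Omega=\cone(\Phi\Gamma_0\to\Phi\Lambda_1)$ and $\mathcal L_j=\Phi\Lambda_1^{\le j}$. By \eqref{estep}, $\cT$ is equivalent to the tower $(\Phi X_1(j))_j$, hence to $\fib(\mathcal L\to F_{-\infty}\Omega)$. By Proposition \ref{pmodel},
$$C(W)^G\simeq\fib(\Phi X'\to\Omega),\qquad X'=\fib\Bigl(\bigoplus_{i\ge1}\Gamma_i\to\bigoplus_{i\ge2}\Lambda_i\Bigr).$$

The element $\zeta^2$ acts trivially on $C(U)$ and $C(w\alpha)$, and transfer identifies $E_i^{\langle\zeta^2\rangle}$ with $E_1$ for $i\ge1$. Then $\pi$ becomes $2$, $\tr$ becomes $1$, and the map $\mu\epsilon$ out of $E_i$ becomes $2^{i-1}\mu\epsilon$. Let $L_w$ be position $w$ of $\Phi\Lambda_1$. We find that $\Phi X'=\bigoplus_w\cP_w\otimes L_w$, with the tensor product differential together with $y\otimes\mu\epsilon$. Ignoring differentials, $\mathcal L=\bigoplus_wF_wL_w$. So the map defining $\langle\cP,\mathcal L\rangle$ is injective with cokernel $\Phi X'$.

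The map $\varphi_1\colon\Phi X'\to\Phi\Lambda_1$ is induced by the maps $\cP_w\to\Z$ that send $g_1$ to $2^{w_+}$ and the other generators to $0$. These are compatible with $y$. For $w\ll0$ they are quasi-isomorphisms, since the differential on the kernel is unitriangular. So they induce $\langle\cP,F_{-\infty}\Omega\rangle\simeq\Omega$, compatibly with $\langle\cP,\mathcal L\rangle\simeq\Phi X'$. Now take fibers.
\end{proof}

Put $\bP_w=\cP_w/2$. The formulas above show:
\begin{itemize}
\item[($**$)] The map $y\colon\bP_w\to\bP_{w-1}$ is zero if $w>0$. If $w\le0$, it sends $g_1$ to $g_1$ and the other generators to $0$. If $w<0$, then $g_1$ and the other generators span complementary subcomplexes of $\bP_w$.
\end{itemize}

\begin{proof}[Proof of \textup{(i)}]
Let $\sigma_i$ be the terms of $\sigma$. In $\bP_w$ the boundary of $g_i$ is $e_i$, $e_i+e_{i+1}$ or $e_{i+1}$, according as $\sigma_i>w$, $\sigma_i=w$ or $\sigma_i<w$. Let $i<j$ be adjacent among the indices at which $\sigma\ne w$. Then $e_{i+1},\dots,e_j$ and $g_{i+1},\dots,g_{j-1}$, together with $g_i$ if $\sigma_i<w$ and $g_j$ if $\sigma_j>w$, span a direct summand. Its homology is $\F$ for an upward crossing of $w$, is $\F[-1]$ for a downward crossing, and is $0$ otherwise. By ($**$), $y$ kills these summands.

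Let $j$ be the first index with $\sigma_j\ne w$. The remaining summand has homology generated by $g_1+\dots+g_j$ if $\sigma_j>w$, and is acyclic otherwise. The first case occurs exactly for $w\le-\eta$, and $y$ carries these cycles to one another.

So the system $(\bP_w,y)$ is quasi-isomorphic to a direct sum. One summand is $\F$ for all $w\le-\eta$, with $y=1$; it contributes $\cT_{-\eta}/2$ to $\langle\cP,\cT\rangle/2$. There is one further summand for each crossing, concentrated at a single $w$. It contributes $\cone(\cT_{w-1}\to\cT_w)/2$, shifted by $-1$ if the crossing is downward. Now apply Propositions \ref{pred} and \ref{pklein}(a).
\end{proof}

\begin{lemma}\label{lexotic}
\textup{(a)} If $r\ge2$, then $2H_*\langle\cP,\cE_w^r\rangle=0$.

\textup{(b)} The group $2H_j\langle\cP,\cE^1_{v-1}\rangle$ vanishes for $j\ne0,-1$. For $j=-1$ it is isomorphic to $2A_2(s_2-v,\dots,s_k-v;\,1-\sgn v,2,\dots,2)$.
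\end{lemma}

\begin{proof}
Let $\partial\colon M[-1]\to M$ be the Bockstein. For $r\ge1$, this is the composite structure map of $\cE^r_w$ from stage $w$ to stage $w+r$.

(a) At the intermediate stages the tower is constant, equal to $M[-1]\oplus M$. The first map is a split injection and the last is a split surjection, so they can be written as the inclusion of $M[-1]$ and as $(\partial,1)$. Hence $\cE_w^r$ is the cone of
$$\begin{pmatrix}1&0\\ \partial&1\end{pmatrix}\colon F_{w+r}M[-1]\oplus F_{w+r+1}M\longrightarrow F_wM[-1]\oplus F_{w+1}M ,$$
and $\langle\cP,\cE^r_w\rangle$ is the cone of
$$\begin{pmatrix}y^r&0\\ \partial y^{r-1}&y^r\end{pmatrix}\colon\bP_{w+r}[-1]\oplus\bP_{w+r+1}\longrightarrow\bP_w[-1]\oplus\bP_{w+1}.$$
If $w+r>0$, then $y^{r-1}=0$ on $\bP_{w+r}$. Otherwise $w+1<0$, and by ($**$) the map $y^{r-1}$ is $y^r$ followed by the chain map $\bP_w\to\F g_1\to\bP_{w+1}$. A row operation then removes the lower left entry. In both cases the cone is quasi-isomorphic to a complex of $\F$-vector spaces.

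(b) The tower $\cE^1_{v-1}$ is the total complex of $F_{v+1}M\xrightarrow{2}F_v(\Z/4)\to F_{v-1}M$, with the middle term in degree $0$. So we must consider the total complex of
$$\bP_{v+1}\xrightarrow{\ 2y\ }\cP_v/4\xrightarrow{\ y\ }\bP_{v-1}.$$
Let $\cP'\subset\cP_v/4$ be spanned by the generators other than $g_1$. We discard summands that are complexes of $\F$-vector spaces, and use ($**$).

If $v>0$, both maps vanish. We are left with $\cP_v/4$, where $g_1\mapsto-e_2$. If $v\le0$, the second map is onto the summand $\F g_1$, so we may pass to its kernel $\cP'+\langle2g_1\rangle$. For $v=0$ the first map vanishes, and $2g_1\mapsto2e_2$. For $v<0$ the element $2g_1$ is a cycle and spans a summand containing the image of the first map, so we are left with $\cP'$.

In the three cases, $H_{-1}$ of the remaining complex is $H_{-1}\cP'$ modulo $e_2$, $2e_2$ and $0$ respectively. This is the stated group $A_2$.
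\end{proof}

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
By Proposition \ref{pred}, Proposition \ref{pklein}(b) and Lemma \ref{lexotic}(a),
\begin{equation}\label{esum}
2H^G_*(W)\cong\bigoplus_q2H_*\langle\cP,\mathcal S_q\rangle[4q-2\delta-\ell].
\end{equation}

Let $b-c$ be even and $w=2q-b-\ell$. The shift in \eqref{esum} is $t_0=2w+b+c+\ell$. Put $d_0=-w-(b+c)/2$ and $d_i=s_i-w$ for $i\ge1$. By \eqref{ecyc}, the homology of $S^W$ in degrees $t_0$ and $t_0-1$ is computed by $\cK(d_0,\dots,d_k)$ for $N$, and by $\cK(d_1,\dots,d_k)$ for $\langle\zeta^2\rangle$.

The map $y$ is injective. Comparing the orders of the generators gives
$$\langle\cP,\cE_w^0\rangle\simeq\cP_w/y\cP_{w+1}=\cK(d_1,\dots,d_k).$$
Likewise, $\langle\cP,\cA_w^+\rangle\simeq\cP_w/2y\cP_{w+1}$ is the quotient of $\cK(d_0,\dots,d_k)$ by $g_0$ and $e_1$. If $d_0\le0$, these two span an acyclic subcomplex. If $d_0>0$, then $g_0=0$, and $\cK(d_0,\dots,d_k)$ is the fiber of the map $\cP_w/2y\cP_{w+1}\to M$, $g_1\mapsto2^{w_+}$. By the last paragraph of the proof of Proposition \ref{pred}, that fiber is $\langle\cP,\cA_w^-\rangle$. So $\langle\cP,\mathcal S_q\rangle\simeq\cK(d_0,\dots,d_k)$ whenever $q<0$ or $q\ge\delta$. This proves (ii).

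Let $b-c$ be odd. Then \eqref{esum} and Lemma \ref{lexotic}(b) give the vanishing statement in (iii) and the case $r=1$. For $r=0$, apply Lemma \ref{ldual}. Replacing $(W,t)$ by $(-W-\gamma_1-\alpha,-t-4)$ and interchanging $\beta,\beta'$ replaces $(q,0,v)$ by $(\delta-1-q,1,-v)$. It also replaces $(s_1,\dots,s_k)$ by $(-s_1,\dots,-s_{k-1},-s_k-1)$. So the case $r=0$ follows from the case $r=1$.
\end{proof}

\begin{example}
Let $G=D_8$ and $W=\gamma_1+3\beta-3\alpha$. Then $\sigma=(0,\frac32)$, $\eta=0$ and $\delta=1$. The only crossing is upward, at $w=1$. Part (i) gives
$$P_W^G=\kappa_{-3,3,0}+x(x^3f_{-2}+f_0)=(1+x)(x^{-3}+x^{-2}+x^{-1}+1+x).$$
Since $W$ is not orientable, there is one nontrivial cyclic $2$-group in each degree from $-3$ to $1$. In (iii) we have $q=0$ and $v=1$. For $t=0$ we get $d=(-1,0)$ and $A_2=0$. For $t=1$ we get $d=(1,-1)$ and $A_2=\Z/4$. Therefore
$$H_t^{D_8}(\gamma_1+3\beta-3\alpha)=\begin{cases}\Z/4&t=1,\\ \Z/2&-3\le t\le0,\\0&\text{otherwise.}\end{cases}$$
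Note that $H_*^N(W)$ is killed by $2$, because $\zeta$ reverses the orientation of $W$.
\end{example}

\section{Cyclic and dihedral Sylow subgroups}\label{ssylow}

Now let $G$ be any finite group, $W\in RO(G)$, and $S\ne1$ a Sylow $p$-subgroup. The Mackey functor $\cM(H)=H_t^H(W)_{(p)}$ is cohomological. So $\cM(G)$ is the group of \emph{stable} elements: those $\xi\in\cM(S)$ with $g\res_H\xi=\res_{gHg^{-1}}\xi$ whenever $H$ and $gHg^{-1}$ lie in $S$. Reductions to Sylow subgroups were used in this setting by Angeltveit \cite{ang} and Liu \cite{liu}. Since self-maps of $C(W)$ are scalars, an element $g\in C_G(H)$ acts on $\cM(H)$ by $\det W(g)$.

We need one fact about the four-group $K$. Put
$$\chi_\ell(x)=f_\ell(x^3)-x^2f_{\ell-1}(x^3)\ \ (\ell\ge0),\qquad \chi_\ell(x)=x^{-3}\chi_{-1-\ell}(x^{-1})\ \ (\ell<0),$$
and define $y_{\ell,t}$ by
$$\sum_ty_{\ell,t}\,x^t=\frac{\kappa_{\ell,\ell,\ell}-\chi_\ell}{3(1+x)} .$$

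\begin{lemma}\label{lfour}
Let $\theta\in A_4\subset SO(3)$ have order $3$, and put $e=1-\frac13(1+\theta+\theta^2)$. Localize at $2$. Then $eH_t^K(\ell\vartheta)\cong(\Z/2)^{2y_{\ell,t}}$. For $Z<K$ of order $2$, we have $e\circ\tr_Z^K=0$ if $\ell\ge0$, and $\res^K_Z\circ\, e=0$ if $\ell<0$.
\end{lemma}

\begin{proof}
By Proposition \ref{psplit} with $n=2$, the complex $C(\ell\vartheta)^Z$ is a sum of shifts of complexes $C(j\alpha)$ and $C(j\alpha)\otimes^L\Z/2$. Here $j\ge0$ if $\ell\ge0$, and $j\le-2$ if $\ell<0$. So the torsion of $H_t^K(\ell\vartheta)$ is killed by $2$. As $\theta$ acts trivially on rational homology, the image of $e$ is an $\F$-vector space.

On the mod $2$ homology of $C(j\alpha)$, the transfer vanishes for $j\ge0$ and the restriction vanishes for $j\le-2$. Thus $\tr_Z^K$, respectively $\res_Z^K$, takes values in multiples of $2$. Since $2H_t^Z(\ell\vartheta)$ is torsion free, both vanishing statements follow.

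By \cite{hk,hs}, the mod $2$ homology of the spheres of the actual representations $\ell\alpha+b\beta+c\beta'$ of $K$ forms the ring
$$\F[a_1,a_2,a_3,u_1,u_2,u_3]/(a_1u_2u_3+u_1a_2u_3+u_1u_2a_3),$$
where $a_i$ and $u_i$ are the classes of degrees $0$ and $1$ for the $i$-th sign representation. The element $\theta$ permutes the indices. Counting fixed monomials shows that, for $\ell\ge0$, its graded Brauer character in multidegree $(\ell,\ell,\ell)$ is $\chi_\ell$. So the image of $e$ in mod $2$ homology has series $\frac23(\kappa_{\ell,\ell,\ell}-\chi_\ell)$. This series equals $P^K_{\ell\vartheta}-P^{A_4}_{\ell\vartheta}$, so Lemma \ref{ldual} extends the formula to $\ell<0$. Dividing by $1+x$ gives the integral statement.
\end{proof}

\begin{theorem}\label{tsylow}
\textup{(a)} Let $S$ be cyclic, and let $g\in N_G(S)$ act on it by $s\mapsto s^{r(g)}$. If
$$\det W(g)\equiv r(g)^{\lfloor(\dim W-t)/2\rfloor}\pmod p\quad\text{for all $g\in N_G(S)$,}$$
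then $H_t^G(W)_{(p)}\cong H_t^S(W)_{(p)}$. Otherwise $H_t^G(W)_{(p)}=0$.

\textup{(b)} Let $p=2$, let $S$ be dihedral of order at least $4$, and let $G$ have $\iota$ conjugacy classes of involutions. If $\iota=3$, then $H_t^G(W)_{(2)}\cong H^S_t(W)_{(2)}$. Otherwise, let $Z\le S$ be central of order $2$ and write $\dim W=a+3\ell$, $\dim W^Z=a+\ell$. Then
$$H_t^G(W)_{(2)}\oplus(\Z/2)^{(3-\iota)\,y_{\ell,t-a}}\cong H_t^S(W)_{(2)} .$$
\end{theorem}

\begin{proof}
Let $p$ be odd, and put $G^+=\ker\det W$. By Burnside's fusion theorem, an element of $G^+$ that conjugates $H\le S$ into $S$ lies in $N_{G^+}(S)C_{G^+}(H)$. So $\cM(G^+)=\cM(S)^{N_{G^+}(S)}$. The Frattini argument gives $G=G^+N_G(S)$, and hence $\cM(G)=\cM(S)^{N_G(S)}$.

To find the action of $g$, choose $r=r(g)>0$. We may assume $W^S=0$ and use the model $X$ for $W|_S$. Over $S$, we may replace each $C(j\alpha)$ in its construction by $\Z[j]$, with $\mu$ the fundamental cycle. The map $z\mapsto z^r$ induces chain maps $\psi$ on the $E_i$. They commute with $\pi$ and $\tr$ and satisfy $\epsilon\psi=\epsilon$, $\psi\mu=r\mu$ and $\psi s=s^r\psi$ for $s\in S$. So the maps $r^{w-1}\psi$ in position $w$ define a self-map of $X$ with the same semilinearity as $g$. It acts by $r^w$ on the $w$-th summand of Proposition \ref{psplit}. Its degree is $r^{s_k}$, since the rational homology lies in the summand $w=s_k$.

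Up to homotopy, this map and $g$ differ by a scalar. So $g$ acts in degrees $2w$ and $2w-1$ by $\det W(g)\,r^{w-s_k}$, and $s_k-w=\lfloor(\dim W-t)/2\rfloor$. As $N_G(S)/S$ has order prime to $p$, this proves (a) for odd $p$.

Let $p=2$, with $S$ cyclic or dihedral. Call a four-group $K\le S$ \emph{fused} if some $\theta_K\in N_G(K)$ of odd order acts nontrivially on it. Subgroups of $S$ other than four-groups have no nontrivial automorphisms of odd order. So by Alperin's fusion theorem \cite[Theorem I.3.5]{ako}, every conjugation map between subgroups of $S$ is a composite of restrictions of inner automorphisms of $S$ and of the automorphisms $\theta_K$. Every subgroup of $S$ is conjugate to an $H\le S$ for which $C_S(H)$ is a Sylow subgroup of $C_G(H)$. Then $\det W$ has the same image on these two centralizers, so $C_G(H)$ fixes $\res_H\xi$ for every $\xi\in\cM(S)$. Together these facts show that $\xi$ is stable exactly when $\theta_K$ fixes $\res_K\xi$ for each fused $K$. This proves (a), and (b) when $\iota=3$.

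A fused $K$ contains $Z$, and $W|_K=a+\ell\vartheta$. The action of $\theta_K$ on $\cM(K)$ is determined by its action on $K$ and by its degree, which is $1$. So Lemma \ref{lfour} applies. If $S=K$, then $\iota=1$ and $\cM(S)=\cM(G)\oplus e\cM(K)$, as required.

If $|S|\ge8$, there are $3-\iota$ classes of fused four-groups under $S$-conjugacy. For each, $e\cM(K)$ is a sum of copies of the two-dimensional simple projective module of $N_G(K)/C_G(K)\cong\Sigma_3$. So its $N_S(K)$-invariants $Y_K$ have dimension $y_{\ell,t-a}$ and form the image of the norm of $N_S(K)/K$. We have shown that $\cM(G)$ is the kernel of
$$(e\res_K)_K\colon\cM(S)\longrightarrow\bigoplus_KY_K .$$
Precompose this map with the transfers from $\bigoplus_Ke\cM(K)$. Distinct four-groups in $S$ meet in $Z$, and by Lemma \ref{lfour} the terms of the double coset formula that pass through $Z$ vanish. So the composite is the direct sum of the norms $e\cM(K)\to Y_K$. This is a surjection of $\F$-vector spaces. Hence the displayed map is split surjective, which proves (b).
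\end{proof}

Theorems \ref{tmain} and \ref{tsylow} and Proposition \ref{pcyc}, together with \cite{zhang} for non-orientable degrees of a cyclic $2$-group, determine $H_t^G(W)$ for all $W$ and $t$ whenever every Sylow subgroup of $G$ is cyclic or dihedral. This includes the finite subgroups of $SO(3)$, the groups of square-free order, and $PSL_2(p)$ and $PGL_2(p)$ for all primes $p$.

\end{document}
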